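\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sO}{\mathscr{O}}

\begin{document}

\title[Surfaces with three smooth fibrations]{Surfaces with three smooth fibrations and a characterization of $M_{0,5}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quasi-projective surfaces that are families of hyperbolic curves over hyperbolic curves in at least three ways. Their logarithmic Chern numbers satisfy $\bar c_1^2\geq\frac52\bar c_2$, and equality holds exactly when the fibrations come from the group law of $\bG_m$ or of an elliptic curve. In that case there are three or five fibrations, and five occur only on the finite \'etale covers of $M_{0,5}$. The main tool is a sharp Arakelov type inequality for three fibrations.
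\end{abstract}

\maketitle

\section{Introduction}

The examples of Kodaira \cite{Kodaira} and Atiyah \cite{Atiyah} show that a projective surface can be a non-isotrivial smooth family of curves in two different ways. Catanese \cite{Catanese} and Salter \cite{Salter} asked how many such fibrations one surface can carry, and what can be said about a third one. The question is just as natural for families of punctured curves over punctured curves. These include Artin's good neighborhoods and the logarithmic Kodaira fibrations of Catanese--Rollenske \cite{CR}. Here a third fibration does occur: the moduli space $M_{0,5}$ has five. In this article we find the smallest Chern slope at which a third fibration can appear, we classify the surfaces of that slope, and we count their fibrations.

We work over $\bC$. A smooth connected curve is \emph{hyperbolic} if its Euler number is negative. A \emph{hyperbolic fibration} of a smooth quasi-projective surface $U$ is a morphism $f:U\to B$ onto a hyperbolic curve such that
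\begin{itemize}
\item $f$ extends to a smooth projective morphism $X\to B$ with connected fibers,
\item $U=X\setminus D$ for a (possibly empty) divisor $D$ that is finite and \'etale over $B$, and
\item the fibers of $f$ are hyperbolic.
\end{itemize}
Two fibrations are identified if they have the same fibers. Let $\ell(U)$ be the number of hyperbolic fibrations of $U$. If $\ell(U)\geq1$, put
$$\bar c_1^2(U):={\rm vol}(K_Y+\Delta),\qquad \bar c_2(U):=e(U),\qquad \nu(U):=\frac{\bar c_1^2(U)}{\bar c_2(U)},$$
where $Y$ is any smooth compactification of $U$ with simple normal crossing boundary $\Delta$. For projective $U$ this is the usual Chern slope.

Let $G$ be an elliptic curve or the multiplicative group $\bG_m$, written additively, and let
$$M_G:=\{(z_1,z_2,z_3)\in (G\setminus\{0\})^3\mid z_1+z_2+z_3=0\}.$$
The three coordinates are hyperbolic fibrations of $M_G$, and $M_{\bG_m}\simeq M_{0,5}$.

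\begin{thm}\label{thm_main}
Let $U$ be a smooth quasi-projective surface with $\ell(U)\geq3$, and let $\nu=\nu(U)$.
\begin{itemize}
\item\emph{(Slope inequality)} One has $\nu\geq\frac52$.
\item\emph{(Uniformization)} One has $\nu=\frac52$ if and only if $U$ and some $M_G$ have a common finite \'etale cover. In this case, given any three hyperbolic fibrations of $U$, the cover can be chosen so that they correspond to $z_1,z_2,z_3$.
\item\emph{(Number of fibrations)} If $\nu=\frac52$, then $\ell(U)\in\{3,5\}$, and $\ell(U)=5$ if and only if $U$ is a finite \'etale cover of $M_{0,5}$. More generally, if $\nu<\frac{3+\sqrt5}{2}$, then
$$\ell(U)\leq\frac{\nu(3-\nu)}{\nu(3-\nu)-1}.$$
\end{itemize}
\end{thm}

Thus the counting problem is solved for all surfaces with $\bar c_1^2\leq\frac52\bar c_2$. We fall short of solving it for every surface: our method gives no bound on $\ell(U)$ when $\nu\geq\frac{3+\sqrt5}{2}$, and we do not know whether $\ell(U)\leq5$ always holds. Two examples show the role of the hypotheses.
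\begin{enumerate}
\item \emph{Two fibrations.} A product of two hyperbolic curves has $\nu=2$. So the slope inequality needs the third fibration.
\item \emph{Four fibrations.} Let $E=\bC/\bZ[\omega]$, where $\omega^2+\omega+1=0$. Any two of the homomorphisms $x$, $y$, $x+y$, $x-\omega y$ from $E^2$ to $E$ define an automorphism of $E^2$. Hence they give four hyperbolic fibrations of the complement $U$ of their kernels $C_1,\dots,C_4$, and $e(U)=3$. On the blow-up of the origin, with exceptional curve $C_0$, the class $K_Y+\Delta=C_1+\dots+C_4-2C_0$ is nef with square $8$. So $\nu=\frac83$, and the slope inequality can be strict.
\end{enumerate}

\begin{exmp}[Real line arrangements]
The complement of a complexified real line arrangement satisfies $\bar c_1^2\leq\frac52\bar c_2$ by an inequality of Melchior \cite{Melchior} (see \cite{Hirzebruch}). Theorem \ref{thm_main} therefore applies to all of its fibrations, whatever the degree of the corresponding pencils of plane curves.
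\begin{cor}\label{cor_real}
Let $U\subset\bP^2$ be the complement of a complexified real line arrangement. Then $\ell(U)\leq5$. If the arrangement is not simplicial, then $\ell(U)\leq2$.
\end{cor}
\end{exmp}

The \emph{number of fibrations} has mostly been studied for compact surfaces. Johnson \cite{Johnson} proved that a surface bundle over a surface has finitely many fiberings. Salter \cite{Salter} showed that there is no uniform bound for smooth $4$-manifolds, and Chen \cite{Chen} showed that certain Atiyah--Kodaira surfaces have exactly two fiberings. Llosa Isenrich--Py \cite{LIP} proved that three Kodaira fibrations would map the fundamental group onto a finite index subgroup of the product of the three base groups. To our knowledge, no restriction on the Chern numbers imposed by a third fibration appears in these works.

The \emph{Chern slope} of a Kodaira fibration is larger than $2$ by Arakelov \cite{Arakelov} and smaller than $3$ by Liu \cite{Liu}. Lin \cite{Lin} has recently bounded it away from $3$. Behind the lower bound is the inequality $K^2\geq8(g-1)(b-1)$ for one fibration, whose equality case is isotrivial \cite{Arakelov,Beauville}. Our main technical result (Proposition \ref{prop_inequality}) is an inequality of this kind for three fibrations. It allows singular fibers, and for projective surfaces it takes the following form.

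\begin{thm}\label{thm_projective}
Let $Y$ be a minimal projective surface of general type with three distinct fibrations, of fiber genus $g_i$, onto curves of genus $b_i\geq2$. Then
$$K_Y^2\geq\frac{10}{3}\sum_{i=1}^3(g_i-1)(b_i-1),$$
and the constant $\frac{10}{3}$ is optimal.
\end{thm}

The \emph{group law} in Theorem \ref{thm_main} is found through web geometry. The function $p$ in Lemma \ref{lem_relation} is the classical connection of a planar $3$-web, and the passage from its flatness to an abelian relation goes back to the school of Blaschke \cite{BB,PP}. The five fibrations of $M_{0,5}$ form Bol's web, and Pereira \cite{Pereira} has studied the webs formed by pencils on arrangement complements. Surfaces cut out in a product of curves by the group law of an elliptic curve appear in the work of Dimca--Papadima--Suciu \cite{DPS} and in \cite{LIP}. What is new here is that a numerical equality removes all poles of the connection, so that flatness follows from the compactness of the fibers.

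In \S\ref{sec_compact} we construct a compactification adapted to several fibrations at once. In \S\ref{sec_tangency} we prove the inequality and Theorem \ref{thm_projective}. The equality case occupies \S\ref{sec_equality}. The proofs of Theorem \ref{thm_main} and Corollary \ref{cor_real} are completed in \S\ref{sec_proof}.

{\bf Notations:}
\begin{itemize}
\item $e(\cdot)$ is the topological Euler number. Covers are connected.
\item For a hyperbolic fibration $f_i:U\to B_i$ we write $U=X_i\setminus D_i$ as above. The smooth completion of $B_i$ is $\bar B_i$, and the points of $S_i:=\bar B_i\setminus B_i$ are called \emph{cusps}.
\item When three fibrations are fixed, $(i,j,k)$ stands for a permutation of $(1,2,3)$.
\end{itemize}

\section{Compactifications of hyperbolic fibrations}\label{sec_compact}

\subsection{A common compactification}
Let $f:U=X\setminus D\to B$ be a hyperbolic fibration and $U'\to U$ a finite \'etale cover. The normalization of $X$ in $U'$ is obtained locally by extracting a root of an equation of $D$. It is therefore smooth over $B$, and its Stein factorization gives a hyperbolic fibration $U'\to B'$ with $B'\to B$ finite \'etale. Distinct fibrations of $U$ induce distinct fibrations of $U'$.

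\begin{lem}\label{lem_compact}
Let $f_1,\dots,f_l$ be distinct hyperbolic fibrations of $U$, with $l\geq2$. There is a smooth projective compactification $Y$ of $U$, with simple normal crossing boundary $\Delta$, such that each $f_i$ extends to $f_i:Y\to\bar B_i$ and $f_i^{-1}(B_i)=X_i$. For $j\neq i$, the map $f_j$ is non-constant on every fiber of $X_i\to B_i$.
\end{lem}
\begin{proof}
By the big Picard theorem in several variables \cite[\S6.3]{Kobayashi}, a holomorphic map from the complement of a smooth divisor to $B_j$ extends to a holomorphic map to $\bar B_j$. So $f_j$ extends to $X_i\to\bar B_j$. Its degree on the fibers of $X_i\to B_i$ is constant, and it is positive for $j\neq i$ because the fibrations are distinct. Hence $X_i\to B_i\times\prod_{j\neq i}\bar B_j$ is finite.

Let $Y_0$ be the normalization in $\bC(U)$ of the closure of the image of $U$ in $\prod_j\bar B_j$. By the finiteness just proved, the preimage of $B_i$ in $Y_0$ is $X_i$. The complement of $\bigcup_iX_i$ lies over $\prod_iS_i$, so it is finite. Take for $Y$ a log resolution of $(Y_0,Y_0\setminus U)$ that modifies only these points.
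\end{proof}

\subsection{The positive part of the log canonical class}
Let $Y$ be as in Lemma \ref{lem_compact} and put
$$N_i:=f_i^\ast(K_{\bar B_i}+S_i).$$
This class is a positive multiple of the class of a fiber. Thus $N_i^2=0$, and $N_iN_j>0$ for $i\neq j$. By adjunction and the multiplicativity of Euler numbers,
\begin{equation}\label{eq_KN}
(K_Y+\Delta)N_i=e(U).
\end{equation}

\begin{lem}\label{lem_positive}
The class $K_Y+\Delta$ is big. Let $K_Y+\Delta=P+Z$ be its Zariski decomposition, so that $\bar c_1^2(U)=P^2$. Then $P-N_i$ is nef, $PN_i=e(U)$ and $ZN_i=0$. Moreover, $\nu(U)$ is invariant under finite \'etale covers.
\end{lem}
\begin{proof}
Let $U'\to U$ be a finite \'etale cover. Extend it to $\pi:Y'\to Y$, where $Y'$ is a smooth compactification with simple normal crossing boundary $\Delta'$. Then
\begin{equation}\label{eq_logram}
K_{Y'}+\Delta'=\pi^\ast(K_Y+\Delta)+(\textrm{an effective $\pi$-exceptional divisor}).
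\end{equation}
So $K_Y+\Delta$ is big if and only if $K_{Y'}+\Delta'$ is big, and in that case the positive part of $K_{Y'}+\Delta'$ is $\pi^\ast P$. The last claim will therefore follow from the first.

The hyperbolic curve $B_i$ has finite \'etale covers whose ramification indices at the cusps are divisible by any given integer. Hence there is a finite \'etale cover $B'\to B_i$ over which $D_i$ splits into sections and the family extends to a stable pointed curve $h:(X',D')\to\bar B'$. The line bundle $L=\omega_{X'/\bar B'}(D')$ is nef \cite[Chapter XIV]{ACG}. Let $S'=\bar B'\setminus B'$ and $N'=h^\ast(K_{\bar B'}+S')$. The pair $(X',D'+h^\ast S')$ is log canonical, and its log canonical class $L+N'$ is nef and big.

Take $U'=U\times_{B_i}B'$, and choose $Y'$ with a birational morphism $\rho:Y'\to X'$. Then $K_{Y'}+\Delta'-\rho^\ast(L+N')$ is effective and $\rho$-exceptional. So $K_{Y'}+\Delta'$ is big with positive part $\rho^\ast(L+N')$. Since $\rho^\ast N'=\pi^\ast N_i$, we obtain $\pi^\ast(P-N_i)=\rho^\ast L$. Hence $P-N_i$ is nef and $PN_i=LN'/\deg\pi=e(U)$. Together with (\ref{eq_KN}) this gives $ZN_i=0$.
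\end{proof}

\section{Tangency divisors of three fibrations}\label{sec_tangency}

\subsection{Setting}\label{sec_setting}
In this section singular fibers are allowed. Let $Y$ be a smooth projective surface and $\Delta$ a simple normal crossing divisor such that $K_Y+\Delta$ is big, with Zariski decomposition $P+Z$. Let $f_i:Y\to\bar B_i$, $i=1,2,3$, be distinct fibrations, and let $S_i\subset\bar B_i$ be finite sets with $f_i^{-1}(S_i)\subset\Delta$ and $\deg(K_{\bar B_i}+S_i)>0$. Put $N_i=f_i^\ast(K_{\bar B_i}+S_i)$ and $N=N_1+N_2+N_3$. We assume that each $P-N_i$ is nef.

Pulling back forms gives maps $\sO_Y(N_i)\to\Omega_Y(\log\Delta)$. Let $\omega_i$ denote the image of a local generator. The \emph{tangency divisor} $R_i$ is the zero divisor of $\omega_j\wedge\omega_k$ as a section of $\sO_Y(K_Y+\Delta)$. Let $Q$ be the largest divisor contained in all three $R_i$, and set
$$R_i':=R_i-Q,\qquad M:=K_Y+\Delta-Q.$$
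Then
\begin{equation}\label{eq_M}
M\sim R_i'+N_j+N_k,\qquad R_j'-R_i'\sim N_j-N_i.
\end{equation}

\subsection{The inequality}
\begin{lem}\label{lem_tangency}
In the setting of \S\ref{sec_setting} the following hold.
\begin{enumerate}
\item $M$ is nef, and $(P+M)\Gamma\geq N\Gamma$ for every irreducible curve $\Gamma\subset Y$.
\item $Q\geq Z$.
\item $R_j'\Gamma\geq0$ for every component $\Gamma$ of $R_k'$, where $j\neq k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose $i$ with $\Gamma\not\subset R_i'$. Then $M\Gamma\geq(N_j+N_k)\Gamma\geq0$ by (\ref{eq_M}), while $P\Gamma\geq N_i\Gamma$.

(2) Write $Q-Z=Q_+-Q_-$, where $Q_\pm\geq0$ have no common component. The support of $Q_-$ lies in that of $Z$, and $P=M+Q_+-Q_-$. Hence
$$0=PQ_-=MQ_-+Q_+Q_--Q_-^2\geq-Q_-^2.$$
The intersection form is negative definite on the components of $Z$, so $Q_-=0$.

(3) We may assume that $\Gamma\subset R_j'$. Then $\Gamma\not\subset R_i'$. In a bundle of rank two one has the identity
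$$(\omega_2\wedge\omega_3)\,\omega_1+(\omega_3\wedge\omega_1)\,\omega_2+(\omega_1\wedge\omega_2)\,\omega_3=0.$$
Dividing by an equation of $Q$ gives $a_1\omega_1+a_2\omega_2+a_3\omega_3=0$, where $a_1,a_2,a_3$ are local equations of $R_1',R_2',R_3'$. So $\omega_i$ vanishes along $\Gamma$. Therefore $f_i$ is constant on $\Gamma$, that is, $N_i\Gamma=0$. By (\ref{eq_M}) we get $R_j'\Gamma=R_i'\Gamma+N_j\Gamma\geq0$.
\end{proof}

\begin{prop}\label{prop_inequality}
In the setting of \S\ref{sec_setting} one has
\begin{equation}\label{eq_main}
3P^2-\frac52PN\ \geq\ \sum_{i<j}R_i'R_j'+\frac32\sum_iR_i'N_i+\frac12(Q-Z)N,
\end{equation}
and every term on the right hand side is non-negative.
\end{prop}
\begin{proof}
The non-negativity follows from Lemma \ref{lem_tangency}. Since $R_i'\sim(M-N)+N_i$ and $N_i^2=0$, we have
$$\sum_{i<j}R_i'R_j'=3(M-N)^2+2(M-N)N+\frac12N^2,\qquad\sum_iR_i'N_i=(M-N)N.$$
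In the following combination the terms $N^2$ cancel:
\begin{equation}\label{eq_identity}
\sum_{i<j}R_i'R_j'+\frac32\sum_iR_i'N_i=3M^2-\frac52MN.
\end{equation}
The divisor $P-M=Q-Z$ is effective, so Lemma \ref{lem_tangency}(1) gives
$$P^2-M^2=(P+M)(Q-Z)\geq N(Q-Z).$$
Hence $3P^2-\frac52PN\geq3M^2-\frac52MN+\frac12(Q-Z)N$. Now apply (\ref{eq_identity}).
\end{proof}

\subsection{Projective surfaces}
\begin{proof}[Proof of Theorem \ref{thm_projective}]
Take $\Delta=0$ and $S_i=\emptyset$. Then $P=K_Y$, and the relative canonical class $K_Y-N_i$ is nef \cite{Arakelov,Beauville}. Since $K_YN_i=4(g_i-1)(b_i-1)$, the inequality follows from Proposition \ref{prop_inequality}.

For the optimality we use Hirzebruch's Kummer covers \cite{Hirzebruch}. Let $K_0$ be the canonical class of the quintic del Pezzo surface $\overline M_{0,5}$. The boundary of $\overline M_{0,5}$ has class $-2K_0$. For $n\geq4$ let $\pi:Y_n\to\overline M_{0,5}$ be the cover with group $H_1(M_{0,5},\bZ/n)\simeq(\bZ/n)^5$. The surface $Y_n$ is smooth, and $K_{Y_n}\equiv-(1-\frac2n)\pi^\ast K_0$ is ample. Each forgetful map to $\overline M_{0,4}$, with fiber class $C_i$, induces a fibration of $Y_n$ over the Fermat curve of degree $n$, and $N_i\equiv(1-\frac3n)\pi^\ast C_i$. As $K_0^2=5$ and $-K_0C_i=2$, we find
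$$\frac{K_{Y_n}^2}{\sum_{i=1}^3(g_i-1)(b_i-1)}=\frac{10}{3}\cdot\frac{n-2}{n-3},$$
which tends to $\frac{10}{3}$.
\end{proof}

\subsection{Hyperbolic fibrations}
\begin{prop}\label{prop_count}
Let $f_1,\dots,f_l$ be distinct hyperbolic fibrations of $U$, with $l\geq3$, and let $\nu=\nu(U)$. Then $\nu\geq\frac52$ and $(l-1)\,\nu(3-\nu)\leq l$.
\end{prop}
\begin{proof}
Take $Y$ as in Lemma \ref{lem_compact} and write $e=e(U)$. By Lemma \ref{lem_positive}, any three of the fibrations satisfy the assumptions of \S\ref{sec_setting}, with $PN=3e$ and $ZN=0$. So (\ref{eq_main}) gives $\nu\geq\frac52$. By (\ref{eq_KN}),
\begin{equation}\label{eq_RN}
R_i'N_i+QN_i=R_iN_i=e-N_iN_j-N_iN_k.
\end{equation}
Hence (\ref{eq_main}) also gives $3\nu e-\frac{15}2e\geq\frac12\sum_iR_iN_i$, that is,
$$N_1N_2+N_1N_3+N_2N_3\geq3(3-\nu)e.$$
Average this over all triples and apply the Hodge index theorem:
$$l(l-1)(3-\nu)e\leq(N_1+\dots+N_l)^2\leq\frac{\big(P(N_1+\dots+N_l)\big)^2}{P^2}=\frac{l^2e}{\nu}.$$
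This is the second inequality.
\end{proof}

\section{Surfaces of slope $5/2$}\label{sec_equality}
Throughout this section $f_1,f_2,f_3$ are distinct hyperbolic fibrations of $U$ and $\nu(U)=\frac52$. The surface $Y$ is given by Lemma \ref{lem_compact} for some finite set of fibrations containing these three. The hypotheses pass to finite \'etale covers of $U$ by Lemma \ref{lem_positive}.

\subsection{The tangency divisors lie over the cusps}
\begin{lem}\label{lem_cusps}
One has $N_iN_j=\frac12e(U)$ and $R_i\subset f_i^{-1}(S_i)$. In particular the three fibrations are pairwise transverse on $U$. Every component of $D_i$ is mapped to a cusp by $f_j$ or by $f_k$.
\end{lem}
\begin{proof}
The left hand side of (\ref{eq_main}) is zero, so every term on the right vanishes. Since $ZN=0$, we get $QN=0$ and $R_iN_i=R_i'N_i=0$. The first claim now follows from (\ref{eq_RN}).

Each component of $R_i$ lies in a fiber of $f_i$. Suppose that one of them lies over $B_i$. Then it is a whole fiber $F$ of $X_i\to B_i$. As $FN>0$, it is not contained in $Q$, so it is a component of $R_i'$. The equality $R_i'R_j'=0$ and Lemma \ref{lem_tangency}(3) force $R_j'F=0$. But $R_j'N_i=R_i'N_i+N_jN_i>0$ by (\ref{eq_M}), a contradiction.

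Finally, suppose that a component $\Gamma$ of $D_i$ is mapped to a cusp by neither $f_j$ nor $f_k$. Then $\omega_j\wedge\omega_k$ is a holomorphic $2$-form at the general point of $\Gamma\subset\Delta$. So it vanishes along $\Gamma$ as a logarithmic form, and $\Gamma\subset R_i$. This is impossible because $\Gamma$ dominates $B_i$.
\end{proof}

\subsection{The abelian relation}
An \emph{abelian relation} on an open subset of $U$ is a triple $(\alpha_1,\alpha_2,\alpha_3)$ of closed holomorphic $1$-forms such that $\alpha_i$ vanishes on the fibers of $f_i$ and $\alpha_1+\alpha_2+\alpha_3=0$. Let $\sA$ be the sheaf of abelian relations in the analytic topology.

\begin{lem}\label{lem_relation}
$\sA$ is a local system of rank one with finite monodromy. If it is trivial, then a generator is given by meromorphic $1$-forms $\alpha_i$ on $\bar B_i$ that have neither zeros nor poles on $B_i$.
\end{lem}
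\begin{proof}
\emph{Step 1: The connection of the web.}
Let $W\subset B_1$ be a disc with coordinate $x$. For $j=2,3$, let $v_j$ be the vector field tangent to the fibers of $f_j$ with $v_j(x)=1$. It is meromorphic on $f_1^{-1}(W)\subset X_1$. By Lemma \ref{lem_cusps}, $v_2$ and $v_3$ form a holomorphic frame on $U\cap f_1^{-1}(W)$. Both $[v_2,v_3]$ and $v_3-v_2$ are tangent to the fibers of $f_1$. Hence
$$[v_2,v_3]=p\,(v_3-v_2)$$
for a holomorphic function $p$ on $U\cap f_1^{-1}(W)$. This function does not change when the indices $2$ and $3$ are exchanged.

\emph{Step 2: The function $p$ has no poles.}
Consider a point of $D_1$ over $W$. By Lemma \ref{lem_cusps} we may assume that $f_2$ maps the component of $D_1$ through this point to a cusp. A local coordinate at the cusp pulls back to a function that vanishes exactly on $D_1$. So this function equals $y^m$ for a local equation $y$ of $D_1$. Since $D_1\to B_1$ is \'etale, $(x,y)$ are local coordinates on $X_1$. In these coordinates
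$$v_2=\partial_x,\qquad v_3=\partial_x+c\,\partial_y,\qquad p=\frac{\partial_xc}{c}.$$
The function $c$ is meromorphic and has no zeros or poles outside $\{y=0\}$. So $c$ is a unit times a power of $y$, and $p$ is holomorphic at the point.

\emph{Step 3: Integration.}
The fibers of $X_1\to B_1$ are compact and connected, so $p$ depends only on $x$. Put $\varphi=\exp(-\int p\,dx)$. Then
$$[\varphi v_2,\varphi v_3]=\varphi\,(\varphi p+\varphi')(v_3-v_2)=0.$$
Let $(-\alpha_3,-\alpha_2)$ be the coframe dual to $(\varphi v_2,\varphi v_3)$, and let $\alpha_1=dx/\varphi$. This is a nowhere vanishing abelian relation on $U\cap f_1^{-1}(W)$. By transversality, any other local abelian relation has the form $(g\alpha_1,g\alpha_2,g\alpha_3)$. Closedness gives $dg\wedge\alpha_i=0$ for all $i$, so $g$ is locally constant.

Thus $\sA$ is a local system of rank one. It is trivial on the fibers of $f_1$, so it is pulled back from $B_1$. By symmetry it is also trivial on a fiber $F\subset U$ of $f_2$. Since $F\to B_1$ is dominant, the image of $\pi_1(F)$ has finite index in $\pi_1(B_1)$. So the monodromy is finite.

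If $\sA$ is trivial, then each $\alpha_i$ descends to a nowhere vanishing holomorphic form on $B_i$. On a fiber of $X_1\to B_1$, the vector field $v_3-v_2$ is meromorphic and $\alpha_2(v_3-v_2)$ is a non-zero constant. This fiber maps onto $\bar B_2$, so $\alpha_2$ is meromorphic at the cusps. The same holds for $\alpha_1$ and $\alpha_3$ by symmetry.
\end{proof}

For the rest of this section we replace $U$ by a finite \'etale cover on which $\sA$ is trivial, and we fix a generator $(\alpha_1,\alpha_2,\alpha_3)$. Let $A_i:={\rm div}(\alpha_i)+S_i$, a divisor supported on $S_i$. Let $T_i\subset S_i$ be the set of cusps at which $\alpha_i$ is regular.

\begin{lem}\label{lem_poles}
The following hold.
\begin{enumerate}
\item The divisor $E_0:=R_i-f_i^\ast A_i$ is independent of $i$. It is mapped to cusps by all of $f_1,f_2,f_3$, and $E_0\sim K_Y+\Delta-N$.
\item Each $\alpha_i$ has at most simple poles, and $T_i\neq\emptyset$.
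\item If $y\in Y$ satisfies $f_i(y)\in T_i$ and $f_j(y)\in T_j$, then $f_k(y)\in S_k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The form $\alpha_1\wedge\alpha_2=\alpha_2\wedge\alpha_3=\alpha_3\wedge\alpha_1$ is a rational section of $\sO_Y(K_Y+\Delta)$. Its divisor is $R_i+f_j^\ast A_j+f_k^\ast A_k$ for each $i$. So $E_0$ is independent of $i$. It is supported on $f_i^{-1}(S_i)$ by Lemma \ref{lem_cusps}. Its class is as stated because $f_i^\ast A_i\sim N_i$.

(2) By (1), we have $f_i^\ast A_i=R_i\geq0$ on $X_j$. Since $X_j$ maps onto $\bar B_i$, it follows that $A_i\geq0$. Hence the poles are simple and $T_i={\rm supp}(A_i)$. This set is non-empty because $\deg A_i=-e(B_i)>0$.

(3) Otherwise $y\in D_k$. Near $y$, the divisors $f_i^{-1}(T_i)$ and $f_j^{-1}(T_j)$ are contained in the smooth curve $D_k$, so both coincide with it. Then $\alpha_i$ and $\alpha_j$ are regular at $y$ and restrict to zero on $D_k$ near $y$. So $\alpha_k$ does too. This is impossible since $D_k\to B_k$ is \'etale.
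\end{proof}

\subsection{The group law}
Let $\Lambda_i\subset\bC$ be the group of periods of $\alpha_i$ on $B_i$.

\begin{lem}\label{lem_periods}
The groups $\Lambda_1,\Lambda_2,\Lambda_3$ are commensurable. Either they have rank one, or they are lattices and $T_i=S_i$ for all $i$.
\end{lem}
\begin{proof}
On a fiber $F\subset U$ of $f_k$ one has $\alpha_i=-\alpha_j$, and the images of $\pi_1(F)$ in $\pi_1(B_i)$ and $\pi_1(B_j)$ have finite index. So $\Lambda_i$ and $\Lambda_j$ are commensurable.

Consider the mixed Hodge structure
$$V:=\ker\Big(\bigoplus_{i=1}^3H^1(B_i,\bQ)\to H^1(U,\bQ)\Big),$$
whose Hodge types lie among $(1,0)$, $(0,1)$ and $(1,1)$. By \cite[\S3.2]{Deligne}, the space $F^1H^1$ of a smooth variety is the space of logarithmic $1$-forms on a simple normal crossing compactification. Hence $F^1V_\bC$ consists of the abelian relations with logarithmic poles. By Lemmas \ref{lem_relation} and \ref{lem_poles}(2), it is the line spanned by $\alpha=(\alpha_1,\alpha_2,\alpha_3)$. So $h^{1,0}(V)+h^{1,1}(V)=1$.

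If $h^{1,1}(V)=1$, then $\dim V=1$ and $\alpha$ is a multiple of a rational class. Its periods form a group of rank one. If $h^{1,0}(V)=1$, then $V$ is pure of weight one and $\alpha,\bar\alpha$ is a basis of $V_\bC$. So $\alpha$ has no residues and its periods form a lattice.
\end{proof}

We call the triple $f_1,f_2,f_3$ \emph{multiplicative} in the first case and \emph{elliptic} in the second.

\begin{prop}\label{prop_group}
There is a finite \'etale morphism $\Psi:U\to M_G$ such that $z_i\circ\Psi$ factors through $f_i$ for each $i$. Here $G=\bG_m$ in the multiplicative case, and $G$ is an elliptic curve in the elliptic case.
\end{prop}
\begin{proof}
\emph{Step 1: Integrate the forms.}
Put $G_i=\bC/\Lambda_i$ and $B_i^+=B_i\cup T_i$. Integration of $\alpha_i$ gives a finite morphism $\pi_i:B_i^+\to G_i$. Indeed, in the multiplicative case $\pi_i$ is a rational function on $\bar B_i$ whose zeros and poles are exactly the poles of $\alpha_i$. The map $\pi_i$ is surjective on fundamental groups, and it is \'etale over $G_i^\circ:=G_i\setminus\pi_i(T_i)$.

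Let $H\subset G_1\times G_2\times G_3$ be the image of the plane $\{t_1+t_2+t_3=0\}\subset\bC^3$. It is a connected algebraic subgroup because the $\Lambda_i$ are commensurable. Put
$$Y^+:=\bigcap_if_i^{-1}(B_i^+),\qquad\Sigma:=(\pi_1\times\pi_2\times\pi_3)^{-1}(H)\subset B_1^+\times B_2^+\times B_3^+.$$
For suitable constants of integration, $(f_1,f_2,f_3)$ is a proper map $Y^+\to\Sigma$.

\emph{Step 2: This map is surjective.}
Its image has dimension two, so it suffices to show that $\Sigma$ is irreducible. The map $\Sigma\to H$ is finite and flat, and it is \'etale over $H^\circ:=H\cap\prod_iG_i^\circ$. We must show that $\pi_1(H^\circ)$ acts transitively on a fiber $\prod_i\pi_i^{-1}(t_i)$.

The composition $\pi_1(U)\to\pi_1(H)\to\pi_1(G_i)$ is onto. So $H\to G_i$ has connected fibers, and $\pi_1(H^\circ)\to\pi_1(G_i^\circ)$ is onto. Let $K_i\subset\pi_1(H^\circ)$ be the normal subgroup generated by the meridians of the fibers of $H\to G_i$ over $\pi_i(T_i)$. It maps trivially to $\pi_1(G_j^\circ)$ for $j\neq i$, and it maps onto the kernel of $\pi_1(G_i^\circ)\to\pi_1(G_i)$. This kernel acts transitively on $\pi_i^{-1}(t_i)$, because $\pi_i$ is surjective on fundamental groups. Thus $K_i$ is transitive on the $i$th factor and fixes the other two. The transitivity on the product follows.

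\emph{Step 3: The cusps form a subgroup.}
By Step 2 and Lemma \ref{lem_poles}(3), if $(b_1,b_2,b_3)\in\Sigma$ has $b_i\in T_i$ and $b_j\in T_j$, then $b_k\in T_k$. Let $\Theta_i\subset\bC$ be the preimage of $\pi_i(T_i)$, which is non-empty. We obtain:
\begin{equation}\label{eq_closure}
\textrm{if $t_i\in\Theta_i$ and $t_j\in\Theta_j$, then every point of $B_k^+$ over $-t_i-t_j$ lies in $T_k$.}
\end{equation}
In particular $-\Theta_i-\Theta_j\subset\Theta_k$. After changing the constants of integration by a vector $(t_1,t_2,-t_1-t_2)$, we may assume that $0\in\Theta_i$ for all $i$. Then $\Theta_k=-\Theta_i$ whenever $i\neq k$. So the three sets are equal to one set $\Lambda$, which is symmetric and closed under addition. It is therefore a group, and it contains each $\Lambda_i$ with finite index. Taking $t_j=0$ in (\ref{eq_closure}) shows that $T_k=\pi_k^{-1}(\Lambda/\Lambda_k)$.

\emph{Last step.}
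Let $G=\bC/\Lambda$. The maps $\pi_i\circ f_i$ induce a proper map
$$\Psi:Y^+\to\{z\in G^3\mid z_1+z_2+z_3=0\}.$$
By Step 3 we have $\Psi^{-1}(M_G)=X_1\cap X_2\cap X_3$, and this equals $U$ by the last claim of Lemma \ref{lem_cusps}. So $\Psi:U\to M_G$ is proper. It is \'etale because $\alpha_1\wedge\alpha_2$ has no zero on $U$.
\end{proof}

\section{The number of fibrations}\label{sec_proof}

\subsection{The model surfaces}
Write $\bG_m$ multiplicatively and put $x=z_1$, $y=z_2^{-1}$. This identifies $M_{\bG_m}$ with $M_{0,5}=\{(x,y)\mid x,y\neq0,1,\ x\neq y\}$. Its five forgetful fibrations are given by
\begin{equation}\label{eq_five}
x,\qquad y,\qquad\frac yx,\qquad\frac{1-x}{1-y},\qquad\frac{1-x^{-1}}{1-y^{-1}}.
\end{equation}
The first three are the coordinate fibrations. The inversion $z_i\mapsto z_i^{-1}$ exchanges the last two. We have $e(M_{0,5})=2$, and the log canonical class of $\overline M_{0,5}$ is $-K_0$, which is ample with square $5$.

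If $G$ is an elliptic curve, then again $e(M_G)=2$. Blow up the origin of the abelian surface $\{z_1+z_2+z_3=0\}$. Let $C_0$ be the exceptional curve, and let $C_i$ be the pullback of $\{z_i=0\}$. The log canonical class $C_1+C_2+C_3-C_0$ is represented by an effective divisor supported on the boundary, and it has degree one on each boundary curve. So it is nef, and its square is $5$. In both cases
\begin{equation}\label{eq_model}
\nu(M_G)=\frac52.
\end{equation}

\subsection{Proof of Theorem \ref{thm_main}}
The slope inequality and the general bound on $\ell(U)$ are Proposition \ref{prop_count}. The uniformization statement follows from Proposition \ref{prop_group}, from (\ref{eq_model}) and from the invariance of $\nu$ under finite \'etale covers.

Assume that $\nu=\frac52$. Then $\ell(U)\leq5$ by Proposition \ref{prop_count}. In particular, a finite \'etale cover of $M_{0,5}$ has exactly the five fibrations induced by (\ref{eq_five}). It remains to show that $U$ is such a cover whenever it has four distinct hyperbolic fibrations $f_1,\dots,f_4$.

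\emph{Step 1: Every triple is multiplicative.}
Choose a finite \'etale Galois cover $U'\to U$ that trivializes the local systems $\sA$ of all four triples, and apply \S\ref{sec_equality} to $U'$. Let $E_0$ be the divisor of Lemma \ref{lem_poles} for the triple $f_1,f_2,f_3$. By (\ref{eq_KN}) and Lemma \ref{lem_cusps},
$$E_0N_4=(K_Y+\Delta-N_1-N_2-N_3)N_4=e(U')-\frac32e(U')\neq0.$$
So some component of $E_0$ dominates $\bar B_4$, and it is mapped to cusps by $f_1$ and $f_2$. If the triple $f_1,f_2,f_4$ were elliptic, this would contradict Lemmas \ref{lem_periods} and \ref{lem_poles}(3). Hence it is multiplicative. By symmetry, so is every triple.

\emph{Step 2: Descent.}
Let $\Psi=(z_1,z_2,z_3):U'\to M_{\bG_m}$ be the cover that Proposition \ref{prop_group} attaches to $f_1,f_2,f_3$. Let $\gamma$ be a deck transformation of $U'\to U$. It preserves each of the four fibrations, so it multiplies the abelian relation $(d\log z_1,d\log z_2,d\log z_3)$ by a root of unity. The periods of these forms are purely imaginary and not all zero, so this root is a sign $\epsilon$. Thus $z_i\circ\gamma=c_iz_i^\epsilon$ for constants $c_i$. Since $z_i(U')=\bC^\ast\setminus\{1\}$, we get $c_i=1$.

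The fibration of $U'$ induced by $f_4$ comes from one of the last two functions in (\ref{eq_five}). As $\gamma$ preserves it, $\epsilon=1$. So $\Psi$ is invariant under the Galois group and descends to a finite \'etale morphism $U\to M_{0,5}$. \qed

\subsection{Proof of Corollary \ref{cor_real}}
We may assume that $\ell(U)\geq1$. Then every holomorphic map $\bC\to U$ is constant, so the lines do not all pass through one point. Let $d$ be the number of lines and $t_m$ the number of points of multiplicity $m\geq2$. Let $Y$ be the blow-up of the points of multiplicity at least three.

Three non-concurrent lines give a logarithmic $2$-form without zeros on $U$. So $K_Y+\Delta$ is represented by an effective divisor supported on $\Delta$. Every component of $\Delta$ is a smooth rational curve that meets the others in at least two points. Hence $K_Y+\Delta$ is nef. Using $\sum m(m-1)t_m=d(d-1)$, we find
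$$\bar c_1^2(U)=9-5d+\sum_m(3m-4)t_m,\qquad\bar c_2(U)=3-2d+\sum_m(m-1)t_m.$$
Therefore $5\bar c_2(U)-2\bar c_1^2(U)=\sum_m(3-m)t_m-3$. Melchior's inequality \cite{Melchior} says that this number is non-negative, and that it is zero exactly when all regions of the real arrangement are triangles. Thus $\nu(U)\leq\frac52$, with equality only for simplicial arrangements. The corollary now follows from Theorem \ref{thm_main}. \qed

\end{document}
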